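\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\parhead}[1]{\medskip\noindent{\bfseries\boldmath #1}\hskip 0.9em}

\title{Optimal Restricted Isometries for General $p$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $m\times n$ matrix $A$ is a restricted isometry of order $k$ for $\ell_p$ if $\|Ax\|_p\approx\|x\|_p$ whenever $x$ is $k$-sparse. Allen-Zhu, Gelashvili and Razenshteyn showed that for $p\ne2$ and large enough $n$, the least possible $m$ is $k^p$ up to powers of $\log n$.

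We determine it up to a constant factor. For every fixed $p\in(1,\infty)\setminus\{2\}$, every fixed distortion $D>1$, and all $2\le k\le n$, the optimal number of rows is
\[
\Theta\Big(\min\Big\{n,\ k^{2-p}n^{p-1},\ k^p\frac{\log n}{\log k}\Big\}\Big).
\]
This improves both the upper and the lower bounds. We also find the column sparsity that these matrices need, and the optimal dependence on the distortion in a range from $1+\exp(-k^{\Omega(1)})$ to $k^{\Omega(1)}$.
\end{abstract}

\section{Introduction}

This paper is about linear maps that reduce dimension while nearly preserving the $\ell_p$ norm of every sparse vector. Call $A\in\R^{m\times n}$ a \emph{$(k,D)$-RIP-$p$ matrix} if
\[
\|x\|_p\le\|Ax\|_p\le D\|x\|_p
\]
for all $k$-sparse $x$, that is, for all $x$ with at most $k$ non-zero coordinates. Its \emph{column sparsity} $d$ is the largest size of the support of a column. Allen-Zhu, Gelashvili and Razenshteyn~\cite{AGR} raised two questions:
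\begin{center}
\emph{How few rows can a $(k,D)$-RIP-$p$ matrix with $n$ columns have?}\\[1mm]
\emph{How sparse can its columns be?}
\end{center}
We write $m_p(n,k,D)$ for the answer to the first one.

\subsection{Motivation}

\parhead{The role of RIP matrices.}
Restricted isometries for $\ell_2$ go back to Cand\`es and Tao~\cite{CT}. They allow a nearly sparse signal to be recovered from noisy linear measurements by convex programming~\cite{CRT}. RIP-$p$ matrices do the same when the noise and the error are measured in $\ell_p$~\cite{BGIKS,AGR}. The number of rows is the number of measurements, and the column sparsity is the cost of updating one coordinate of the signal.

\parhead{Known constructions and limitations.}
For $p\in\{1,2\}$ and small constant distortion, the optimal number of rows is $\Theta(k\log(n/k))$~\cite{CT,BGIKS,DIPW}. For the other values of $p$, the best general bounds we know of are those of~\cite{AGR}. With distortion $1+\eps$, their constructions use
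\[
O\Big(\frac{k^p\log^{p-1}n}{\eps^2}\Big)\quad(p>2),\qquad
O\Big(\frac{k^p\log n}{\eps^2}+\frac{k^{4-2/p-p}\log n}{\eps^{2/(p-1)}}\Big)\quad(1<p<2)
\]
rows. For large $n$, their lower bound is $\Omega(k^p/D^{\gamma})$, with $\gamma$ defined below. It does not grow with $n$ and stays bounded as $D\to1$. They also prove that $d\ge k^{p-1}/D^p$ if $m\le n/k$.

When $n$ is a small power of $k$, the upper and lower bounds are polynomially far apart. At the extreme $k=\Theta(n)$, Guruswami, Manohar and Mosheiff~\cite{GMM1} showed that for $p<2$ sparse expanders compress by any constant factor, provided that $k/n$ is a small enough constant. They later showed that RIP-$p$ matrices in this regime must be sparse in an analytic sense~\cite{GMM2}.

\subsection{Our results}

Throughout, $p\in(1,\infty)\setminus\{2\}$ is fixed and $2\le k\le n$. Our main theorem closes these gaps for every fixed distortion.

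\begin{theorem}\label{thm:main}
For every fixed $D>1$ and all $2\le k\le n$,
\[
m_p(n,k,D)=\Theta\Big(\min\Big\{n,\ k^{2-p}n^{p-1},\ k^p\frac{\log n}{\log k}\Big\}\Big),
\]
with constants depending only on $p$ and $D$.
\end{theorem}

In particular, no logarithmic factor is needed when $n$ is polynomial in $k$, and the correct power of $\log n$ is one for every $p$. Table~\ref{tab} gives a comparison.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
range & lower bound in \cite{AGR} & upper bound in \cite{AGR} & this paper\\
\hline
$p<2$, $n\le k^2$ & $n^{p/2}$ & $k^p\log n$ & $k^{2-p}n^{p-1}$\\
$p<2$, $n\ge k^2$ & $k^p$ & $k^p\log n$ & $k^p\frac{\log n}{\log k}$\\
$p>2$ & $\min\{n/k,\,k^p\}$ & $k^p\log^{p-1}n$ & $\min\{n,\,k^p\frac{\log n}{\log k}\}$\\
\hline
\end{tabular}
\caption{The number of rows for fixed $p$ and $D$, up to constant factors.}\label{tab}
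\end{table}

The second theorem lets the distortion vary. Put $\bar p=\max\{p,2\}$ and
\[
(\alpha,\rho,\gamma)=
\begin{cases}
\big(\frac{(p-1)^2}{p},\ (p-1)(\frac1p-\frac12),\ \frac{2p}{2-p}\big)&\text{if }p<2,\\[1mm]
\big(p-2,\ \frac12-\frac1p,\ \frac{p^2}{p-2}\big)&\text{if }p>2.
\end{cases}
\]

\begin{theorem}\label{thm:dist}
Fix $0<\rho'<\rho$. The following hold with constants depending only on $p$ and $\rho'$.
\begin{itemize}
\item[(a)] If $\exp(-k^{\alpha})\le\eps\le1$ and $n\ge k^{\bar p}/\eps^2$, then
$\displaystyle m_p(n,k,1+\eps)=\Theta\Big(\frac{k^p}{\eps^2}\cdot\frac{\log n}{\log(k/\eps)}\Big)$.
\item[(b)] If $2\le D\le k^{\rho'}$ and $n\ge k^{\bar p}$, then
$\displaystyle m_p(n,k,D)=\Theta\Big(\frac{k^p}{D^{\gamma}}\cdot\frac{\log n}{\log k}\Big)$.
\end{itemize}
\end{theorem}

The lower bound in (a) also holds for $\eps<\exp(-k^\alpha)$, but there we leave a gap of $O(\log(1/\eps))$. The exponent $\rho$ in (b) cannot be increased. Beyond it, the formula would contradict $m\ge k$ when $p<2$, and the bound $m\ge\min\{n/k,\,k^{p-1}/D^p\}$ from~\cite{AGR} when $p>2$.

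\parhead{Column sparsity.}
The matrices behind Theorem~\ref{thm:main} are scaled binary matrices with $d=O(m/k)$. Theorem~\ref{thm:sparse} shows that this is optimal among all real matrices with $O(m_p(n,k,D))$ rows. For $p>2$ this assumes that $m$ is at most a small constant times $n$, which excludes the identity matrix.

\parhead{Implications to sparse recovery.}
By \cite[Appendix A]{AGR}, if $A$ is $(\lceil8^{p/(p-1)}k\rceil,2)$-RIP-$p$ and $\|e\|_p\le\eta$, then $\ell_1$-minimization recovers from $Ax+e$ a vector $\widehat x$ with
\[
\|x-\widehat x\|_p\le O(k^{1/p-1})\min_{k\text{-sparse }x^*}\|x-x^*\|_1+O(\eta).
\]
So the number of measurements in Theorem~\ref{thm:main} suffices for this guarantee.

\subsection{Overview of the proofs}

\parhead{Upper bounds.}
We use $d$ blocks of $q$ rows, and each column has one random non-zero entry per block. This is a standard hashing construction; see for instance~\cite{KN}. Taking $q\approx k/\eps$ makes collisions among $k$ columns rare. The main remaining danger is that $k$ columns all meet in the same $s$ rows, which causes a relative error of $sk^{p-1}/d$. This happens only for $s\lesssim\log n/\log q$, and that determines $d$.

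For $p>2$ we start from the reduction of~\cite{AGR} to sums of powers of collision counts. These counts never exceed $k$. Using this, we bound an exponential moment at the right scale and avoid the loss of $\log^{p-1}n$.

For $p<2$ we separate the largest term of each row from the rest and sum by parts, as in~\cite{BGIKS,AGR}. The arguments of~\cite{AGR,GMM1} then need expanders with polynomially small loss. We use instead a weighted collision count, which tolerates a constant rate of collisions.

For large $D$ we take $q\ll k$ and add random signs.

\parhead{Lower bounds.}
We first show that much of the mass of $A$ lies in entries whose $p$-th powers are at most some $\beta$, and then that this forces $m\gtrsim k/(\eps\beta)$. The argument of~\cite{AGR} has this shape, with $\beta\approx k^{1-p}$ and without the factor $1/\eps$.

We gain the logarithmic factor by applying the pigeonhole principle to the largest entries of the columns. That idea is due to Nelson and Nguyen~\cite{NN} for $p=2$, and was used for non-negative matrices in~\cite{AGMS}. It is remarked in~\cite{AGR}, without a statement or proof, that it slightly improves their bound on $d$.

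We gain both factors of $1/\eps$ from a quantitative form of Clarkson's inequality, which shows that disjointly supported vectors have nearly disjointly supported images. The exact version of this principle is classical~\cite{Lam}. For $p=1$, an approximate version underlies the sparsification theorem of Indyk and Razenshteyn~\cite{IR}.

\parhead{Conventions.}
Logarithms are natural. The positive constants $c,C$ may change from line to line. They depend only on $p$ and on parameters declared to be fixed.

\section{RIP Construction for $p>2$}

\begin{definition}
Let $h_1,\dots,h_d:[n]\to[q]$ be independent uniformly random maps. The \emph{random $(d,q)$-block matrix} has $m=dq$ rows, indexed by $(b,v)\in[d]\times[q]$. Its entry in row $(b,v)$ and column $j$ is $d^{-1/p}$ if $h_b(j)=v$, and $0$ otherwise. A \emph{signing} is obtained by multiplying each entry by $1$ or $-1$.
\end{definition}

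\begin{theorem}\label{thm:big}
Let $p>2$ and $0<\eps\le1$. Suppose that, for a large enough $C$,
\[
q\ge\frac{Ck}{\eps}\qquad\text{and}\qquad d\ge\frac{C\log n}{\eps}\Big(\frac{k^{p-1}}{\log(k/\eps)}+k\Big).
\]
With probability at least $0.98$, every signing $A$ of the random $(d,q)$-block matrix satisfies
\begin{equation}\label{eq:rip}
(1-\eps)\|x\|_p^p\le\|Ax\|_p^p\le(1+\eps)\|x\|_p^p\qquad\text{for all $k$-sparse }x.
\end{equation}
\end{theorem}

\subsection{Two Auxiliary Lemmas}

Both lemmas are used again in later sections. The first is a form of the Chernoff bound.

\begin{lemma}\label{lem:tail}
Let $\theta>0$. Suppose that $Z_1,\dots,Z_N\ge0$ satisfy $\E e^{\theta\sum_iZ_i}\le\prod_i\E e^{\theta Z_i}$ and $\E[Z_ie^{\theta Z_i}]\le M$ for all $i$. Then $\Pr[\sum_iZ_i>NM+z/\theta]\le e^{-z}$ for all $z>0$.
\end{lemma}
\begin{proof}
Since $e^y\le1+ye^y$, we have $\E e^{\theta Z_i}\le e^{\theta M}$. Apply Markov's inequality.
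\end{proof}

\begin{lemma}\label{lem:series}
Fix $a>0$. For real $K\ge1$ and $0<\delta\le1/e$, put
\[
f(u)=u\min\{u,K\}^a,\qquad \theta=\frac{\min\{1,a\}}4\min\Big\{1,\frac{\log(K/\delta)}{K^a}\Big\}.
\]
Then $\sum_{u\ge1}\frac{\delta^u}{u!}f(u)e^{\theta f(u)}\le C\delta$.
\end{lemma}
\begin{proof}
For real $1\le y\le K$ we have
$\frac{\log(K/\delta)}{\log(y/\delta)}\le1+\log\frac Ky\le\max\{1,\frac1a\}(\frac Ky)^a$. That is,
\begin{equation}\label{eq:mono}
\frac{y^a}{\log(y/\delta)}\le\max\{1,1/a\}\,\frac{K^a}{\log(K/\delta)}.
\end{equation}
Taking $y=\min\{u,K\}$ gives $\theta f(u)\le\frac u4\log(u/\delta)\le\frac{u-1}2\log(u/\delta)$ for $u\ge2$. Also $\theta f(1)\le1$. Hence the $u$-th term is at most $e\delta\,u^{1+a+u/2}/u!$, and these bounds sum to $C\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:big}}

Put $\delta=c\eps$ with $c$ small. We may assume $q\ge k/\delta$. For a $k$-set $S\subseteq[n]$ and $j\in S$, let
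\[
X_{b,j}=|\{j'\in S\setminus\{j\}:h_b(j')=h_b(j)\}|.
\]
The variables $X_{1,j},\dots,X_{d,j}$ are independent and less than $k$, and $\Pr[X_{b,j}=u]\le\delta^u/u!$. Apply Lemma~\ref{lem:series} with $a=p-2$ and $K=k$, and then Lemma~\ref{lem:tail} with $z=8k\log n$. Except with probability $n^{-8k}$,
\begin{equation}\label{eq:coll}
\sum_{b=1}^dX_{b,j}^{p-1}\le C\delta d+Ck\log n\Big(1+\frac{k^{p-2}}{\log(k/\delta)}\Big)\le2^{1-p}\eps d.
\end{equation}
There are at most $n^k$ pairs $(S,j)$, so with probability at least $0.98$ this holds for all of them.

Let $x$ be supported on $S$. As in~\cite{AGR}, we bound $\|Ax\|_p^p$ from below using only the rows that meet $S$ once, and from above using H\"older's inequality in each row:
\[
\frac1d\sum_{j\in S}|x_j|^p\sum_b\mathbf 1[X_{b,j}=0]\ \le\ \|Ax\|_p^p\ \le\ \frac1d\sum_{j\in S}|x_j|^p\sum_b(1+X_{b,j})^{p-1}.
\]
Every integer $X\ge0$ satisfies $\mathbf 1[X=0]\ge1-X^{p-1}$ and $(1+X)^{p-1}\le1+2^{p-1}X^{p-1}$. Thus \eqref{eq:coll} implies \eqref{eq:rip}.\qed

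\section{RIP Construction for $1<p<2$}

\begin{theorem}\label{thm:small}
Let $1<p<2$ and $0<\eps\le1$.
\begin{itemize}
\item[(a)] Suppose that, for a large enough $C$,
\[
q\ge\frac{Ck}\eps\qquad\text{and}\qquad d\ge\frac C\eps\Big(k^{p-1}+\frac{k^{p-1}\log n}{\log(k/\eps)}+k^{1-1/p}\log n\Big).
\]
With probability at least $0.98$, every signing of the random $(d,q)$-block matrix satisfies \eqref{eq:rip}.
\item[(b)] For fixed $\eps$, some scaled binary matrix with $O(k^{2-p}n^{p-1})$ rows and column sparsity $O((n/k)^{p-1})$ satisfies \eqref{eq:rip}.
\end{itemize}
\end{theorem}

\subsection{Preliminaries}

Let $\xi_{ij}$ be the indicator that entry $(i,j)$ of the block matrix is non-zero. These variables form a union of independent multinomial vectors, so they are negatively associated~\cite{JP}. We use the following consequence, also from~\cite{JP}. If each $F_i\ge0$ is a function of $(\xi_{ij})_{j\in[n]}$, and the $F_i$ are all non-decreasing or all non-increasing, then
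\begin{equation}\label{eq:NA}
\E\prod_iF_i\le\prod_i\E F_i.
\end{equation}

Next we split the error into two terms. Let $x$ be $k$-sparse with $\|x\|_p=1$. List its support as $j_1,\dots,j_{k'}$ so that $y_t=|x_{j_t}|$ is non-increasing, and put $y_{k'+1}=0$. For a row $i$ that meets the support, let $z_{i,0},z_{i,1},\dots$ be the values $y_t$ with $\xi_{ij_t}=1$, in order of increasing $t$. We call $g$ the \emph{position} of $z_{i,g}$, and put $w_i=\sum_{g\ge1}z_{i,g}$. For any choice of signs, the mean value theorem gives
\[
\Big|\big|\textstyle\sum_g\pm z_{i,g}\big|^p-\sum_gz_{i,g}^p\Big|\le p(z_{i,0}+w_i)^{p-1}w_i+w_i^p\le2z_{i,0}^{p-1}w_i+3w_i^p.
\]
Since $\sum_{i,g}z_{i,g}^p=d$, every signing $A$ satisfies
\begin{equation}\label{eq:PQ}
\big|\|Ax\|_p^p-1\big|\le2P+3Q,\qquad\text{where}\quad P=\frac1d\sum_iz_{i,0}^{p-1}w_i,\quad Q=\frac1d\sum_iw_i^p.
\end{equation}

\subsection{Bounding $Q$}

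\begin{lemma}\label{lem:Q}
Let $0<\delta\le1/e$ and $q\ge k/\delta$. Let $R\ge1$ be an integer and $K=R^{p-1}$. With probability at least $0.99$, the following holds for every $k$-sparse unit vector $x$. If no row has more than $R$ non-zero entries on the support of $x$, then
\[
Q\le C\eta,\qquad\text{where}\quad\eta=\delta+\frac Kd+\frac{\log(en/k)}d\Big(1+\frac K{\log(K/\delta)}\Big).
\]
\end{lemma}
\begin{proof}
Take $f$ and $\theta$ from Lemma~\ref{lem:series} with $a=1$, and set $f(0)=f(-1)=0$. For $T\subseteq[n]$, put $Z_i(T)=f(\sum_{j\in T}\xi_{ij}-1)$. We first show that, with probability at least $0.99$,
\begin{equation}\label{eq:weighted}
\sum_iZ_i(T)\le C\eta d\,|T|\qquad\text{whenever }1\le|T|\le k.
\end{equation}

Fix $T$ of size $t$, and let $\theta_t=\theta+K^{-1}\log(k/t)$. Since $f(u)\le Ku$, we have $e^{\theta_tf(u)}\le(k/t)^ue^{\theta f(u)}$. Therefore
\[
\E\big[Z_ie^{\theta_tZ_i}\big]\le\sum_{u\ge1}\frac{(t/q)^{u+1}}{(u+1)!}\Big(\frac kt\Big)^uf(u)e^{\theta f(u)}\le\frac{C\delta t}q.
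\]
By \eqref{eq:NA}, Lemma~\ref{lem:tail} applies to the $dq$ rows. Except with probability $(en/t)^{-7t}$,
\[
\sum_iZ_i(T)\le C\delta dt+\frac{7t\log(en/t)}{\theta_t}\le C\delta dt+7t\Big(\frac{\log(en/k)}\theta+K\Big).
\]
There are at most $(en/t)^t$ sets of size $t$, and $\sum_{t\ge1}e^{-6t}<0.01$. This proves \eqref{eq:weighted}.

Now let $x$ be as in the statement, and put $\phi(g)=\min\{g,K\}$. Because $1/(p-1)>1$,
\[
\sum_{g=1}^R\phi(g)^{-1/(p-1)}\le\sum_{g=1}^R\big(g^{-1/(p-1)}+R^{-1}\big)\le C.
\]
So H\"older's inequality gives $w_i^p\le C\sum_g\phi(g)z_{i,g}^p$. Hence $Q\le\frac Cd\sum_tc_ty_t^p$, where $c_t$ is the sum of $\phi$ over the positions that column $j_t$ has in its $d$ rows.

The columns $j_1,\dots,j_t$ take the first positions in each row they meet, and $\sum_{g\le u}\phi(g)\le f(u)$. Thus \eqref{eq:weighted} gives $c_1+\dots+c_t\le C\eta dt$ for every $t$. Summing by parts,
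\[
Q\le C\eta\sum_tt\,(y_t^p-y_{t+1}^p)=C\eta.\qedhere
\]
\end{proof}

\subsection{Bounding $P$}

H\"older's inequality gives $P\le Q^{1/p}$, which is enough for fixed $\eps$. The optimal dependence on $\eps$ requires a direct estimate.

\begin{lemma}\label{lem:P}
With probability at least $0.99$, every $k$-sparse unit vector satisfies
\[
P\le\frac{2k}q+\frac{10k^{1-1/p}\log n}d.
\]
\end{lemma}
\begin{proof}
Fix $t,u\le k$ and distinct columns $j_1,\dots,j_u$. Let $N(t,u)$ count the pairs $(b,l)\in[d]\times[u]$ such that $h_b(j_l)=h_b(j_g)$ for some $g\le\min\{t,l-1\}$. Reveal the values $h_b(j_l)$ in order of increasing $l$. Each pair is counted with conditional probability at most $t/q$, so $\E e^{N(t,u)}\le(1+2t/q)^{du}$. Hence, except with probability $n^{-10u}$,
\[
N(t,u)\le2dtu/q+10u\log n.
\]
As $\sum_{u\ge1}n^{1+u-10u}<0.01$, with probability at least $0.99$ this holds for all choices at once.

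Apply it to the ordered support of $x$. Put $\varphi_t=y_t^{p-1}-y_{t+1}^{p-1}\ge0$ and $\psi_u=y_u-y_{u+1}\ge0$. The sum $dP$ has one term $y_g^{p-1}y_l$ for each pair $(b,l)$ whose row has an earlier column $j_g$ in position $0$. This term equals $\sum_{t\ge g}\sum_{u\ge l}\varphi_t\psi_u$. Therefore
\[
P=\frac1d\sum_{t,u}\varphi_t\psi_uN(t,u)\le\Big(\frac2q\sum_ty_t^{p-1}+\frac{10\log n}d\,y_1^{p-1}\Big)\sum_uy_u.
\]
To finish, use $\sum_ty_t^{p-1}\le k^{1/p}$, $y_1\le1$ and $\sum_uy_u\le k^{1-1/p}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

For (a), take $R=k$ and $\delta=c\eps$ in Lemma~\ref{lem:Q}. The condition on the rows is then automatic, and $\log(K/\delta)\ge(p-1)\log(k/\eps)$. With suitable constants, Lemmas~\ref{lem:Q} and~\ref{lem:P} give $P,Q\le\eps/5$. Now apply \eqref{eq:PQ}.

For (b), put
\[
R=\lceil n/k\rceil,\qquad K=R^{p-1},\qquad\delta=c\eps^p,\qquad q=\lceil k/\delta\rceil,\qquad d=\lceil K/\delta\rceil,
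\]
where $c\le1/(4e)$ is small. If $d2^{-R}>1/4$, then $n/k$ is bounded in terms of $p$ and $\eps$, and the identity matrix works.

Otherwise, sample a $(d,q)$-block matrix with $2n$ columns. Call a column \emph{bad} if one of its $d$ rows has at least $R$ other non-zero entries. This has probability at most
\[
d\binom{2n}Rq^{-R}\le d(2e\delta)^R\le\frac14.
\]
So with probability at least $1/2$ there are at most $n$ bad columns. Choose an outcome for which the conclusion of Lemma~\ref{lem:Q}, with $2n$ in place of $n$, holds as well. Keep $n$ columns that are not bad.

Each row now has at most $R$ non-zero entries. Since $\log(2en/k)\le C\min\{K,\log(K/\delta)\}$, every $k$-sparse unit vector has $Q\le C(\delta+K/d)\le(\eps/5)^p$. Together with $P\le Q^{1/p}$ and \eqref{eq:PQ}, this proves \eqref{eq:rip}. The number of rows is $dq=O(k(n/k)^{p-1})$.\qed

\section{RIP Construction for Large Distortion}

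\begin{theorem}\label{thm:largeD}
Fix $0<\rho'<\rho$. If $2\le D\le k^{\rho'}$, then $m_p(n,k,D)=O(k^pD^{-\gamma}\log n/\log k)$.
\end{theorem}

For bounded $D$ this follows from Theorems~\ref{thm:big} and~\ref{thm:small}. We may therefore assume that $D$, and hence $k$, exceeds a large constant. In this section, let $L=\log n/\log k$ and $\omega=|\frac12-\frac1p|$. For $1\le\lambda\le k^{\rho'/\omega}$ and a large constant $C_0$, put
\[
q=\lceil k/\lambda\rceil,\qquad
d=\begin{cases}\lceil C_0k^{p-1}L\rceil&\text{if }p<2,\\ \lceil C_0k^{p-1}L\,\lambda^{1-p/2}\rceil&\text{if }p>2.\end{cases}
\]
Let $A$ be the random $(d,q)$-block matrix with independent uniform signs. It has $m=O(k^pL/\lambda^{\omega\gamma})$ rows. We will show that, with positive probability, a multiple of $A$ is $(k,C\lambda^\omega)$-RIP-$p$. The theorem follows by taking $\lambda=(D/C)^{1/\omega}$.

Since $\rho/\omega=\min\{1,p-1\}$, there is a constant $\zeta>0$ such that
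\begin{equation}\label{eq:room}
k^\zeta\le q\le k,\qquad m\ge k^{1+\zeta}L,\qquad\text{and, if $p>2$,}\quad d\ge k^{1+\zeta}L.
\end{equation}
Also $d\ge C_0(q/2)^{p-1}L$. So Theorem~\ref{thm:big} or Theorem~\ref{thm:small}(a) applies with $\eps=1/2$ and sparsity $k_1=\lfloor cq\rfloor$. With probability at least $0.98$,
\begin{equation}\label{eq:head}
\tfrac12\|y\|_p\le\|Ay\|_p\le2\|y\|_p\qquad\text{for all $k_1$-sparse }y.
\end{equation}

\subsection{The Upper-Tail Step}

\begin{lemma}\label{lem:signs}
With probability at least $0.99$, every $y\in\{0,\pm1\}^n$ whose support has size $t\in[q,k]$ satisfies
\[
\|Ay\|_p^p\le Ct\big((t/q)^{p/2-1}+t^{p-1}L/d\big).
\]
\end{lemma}
\begin{proof}
Fix $y$. Put $\mu=t/q\ge1$, $X_i=d^{1/p}(Ay)_i$ and $I(u)=u\log(1+u/\mu)$. Each $X_i$ is a sum of $t$ independent centered variables bounded by $1$, with total variance $\mu$. Bennett's inequality~\cite{Ben} gives $\Pr[|X_i|\ge u]\le2e^{-I(u)/2}$. Integrating, and using $I(v\sqrt\mu)\ge v\log(1+v)$, we get
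\[
\E e^{I(|X_i|)/4}\le3,\qquad\E|X_i|^{2p}\le C\mu^p.
\]

Let $1/\theta=C(\mu^{p/2}+t^{p-1}/\log(eq))$ with $C$ large. We claim that $\theta u^p\le1+I(u)/8$ on $[0,t]$.
\begin{itemize}
\item If $u\le\sqrt\mu$, then $\theta u^p\le1$.
\item If $\sqrt\mu\le u\le\mu$, then $u^p/I(u)\le2\mu u^{p-2}\le2\max\{\mu^{p/2},\mu^{p-1}\}$, and $\mu^{p-1}\le Ct^{p-1}/\log(eq)$.
\item If $\mu\le u\le t$, then $u^p/I(u)\le2u^{p-1}/\log(eu/\mu)\le Ct^{p-1}/\log(eq)$. The last step is \eqref{eq:mono} at the point $u/\mu$, with $a=p-1$, $K=q$ and $\delta=1/e$.
\end{itemize}
By the claim and the Cauchy--Schwarz inequality, $\E[|X_i|^pe^{\theta|X_i|^p}]\le C\mu^{p/2}$.

Given $\xi$, the $X_i$ are independent. By Jensen's inequality, $\E[e^{\theta|X_i|^p}\mid\xi]$ is a non-decreasing function of row $i$ of $\xi$. So \eqref{eq:NA} lets us apply Lemma~\ref{lem:tail}. Except with probability $n^{-10t}$,
\[
d\|Ay\|_p^p\le Cm\mu^{p/2}+10t\log n/\theta\le C(m\mu^{p/2}+t^pL),
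\]
where the last step uses \eqref{eq:room}. Take a union bound over $t$ and the at most $n^{2t}$ vectors $y$.
\end{proof}

Let $x$ be a $k$-sparse unit vector. Its $q$ largest coordinates split into $O(1)$ vectors covered by \eqref{eq:head}. Split the other coordinates into groups with ranks in $(t,2t]$, for $t=q,2q,4q,\ldots<k$. Each group is $t^{-1/p}$ times a convex combination of sign vectors with support size $t$. Summing geometric series, we obtain
\begin{equation}\label{eq:U}
\|Ax\|_p\le C+C\sum_t\Big(\Big(\frac tq\Big)^{1/2-1/p}+\Big(\frac{t^{p-1}L}d\Big)^{1/p}\Big)\le U:=\begin{cases}C&\text{if }p<2,\\C\lambda^\omega&\text{if }p>2.\end{cases}
\end{equation}
We take $U\ge1$.

\subsection{The Lower-Tail Step}

It remains to show that $\|Ax\|_p\ge cU\lambda^{-\omega}$ for all $k$-sparse unit vectors. Fix such an $x$, and put $X_i=d^{1/p}(Ax)_i$ and $V_i=\sum_j\xi_{ij}x_j^2$. Given $\xi$, the variable $X_i$ has second moment $V_i$ and fourth moment at most $3V_i^2$. By the Paley--Zygmund inequality, the events $G_i=\{X_i^2\ge V_i/4\}$ have conditional probability at least $3/16$. They are conditionally independent.

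\parhead{The case $p>2$.}
Within each block, $\sum_iV_i^{p/2}\ge\|x\|_p^p=1$. Given $\xi$, the fraction of this sum that comes from rows where $G_i$ holds has mean at least $3/16$. So it is at least $1/16$ with probability at least $1/8$, in which case the block has $\sum_i|X_i|^p\ge2^{-p}/16$. The blocks are independent. By the Chernoff bound, $\|Ax\|_p\ge c$ except with probability $e^{-cd}$.

\parhead{The case $p<2$.}
Let $x'$ be $x$ with its $k_1$ largest coordinates set to zero. If $\|x'\|_p\le1/(8U)$, then \eqref{eq:head} and \eqref{eq:U} already give $\|Ax\|_p\ge\frac7{16}-\frac18$.

Otherwise, put $v=\|x'\|_2^2/q\ge ck^{1-2/p}/q$. We claim that $\Pr[V_i\ge v/2]\ge c$. If each of the $k_1$ largest coordinates has square at least $v$, this holds because row $i$ meets one of them with probability $1-(1-1/q)^{k_1}\ge c$. If not, every coordinate of $x'$ has square less than $v$. Then $\sum_j\xi_{ij}(x'_j)^2$ has mean $v$ and second moment at most $2v^2$, and the claim follows from the Paley--Zygmund inequality.

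Let $Y$ count the rows where both $V_i\ge v/2$ and $G_i$ hold. By \eqref{eq:NA},
\[
\E e^{-Y}\le\E\prod_i\big(1-c\,\mathbf 1[V_i\ge v/2]\big)\le e^{-c'm}.
\]
So $Y\ge c'm/2$ except with probability $e^{-c'm/2}$. In that case $\|Ax\|_p^p\ge cqv^{p/2}\ge c\lambda^{p/2-1}$, that is, $\|Ax\|_p\ge c\lambda^{-\omega}$.

\parhead{Passing to all vectors.}
For each $k$-set $S$, consider the unit vectors supported on $S$; if $p<2$, consider only those with $\|x'\|_p>1/(8U)$. Choose a $(c''/k)$-net inside this set, with at most $(3k/c'')^k$ points. Together the nets have at most $e^{Ck\log n}$ points. By \eqref{eq:room}, and since $k$ is large, the lower bound holds at all of them with probability at least $0.99$.

By \eqref{eq:U}, moving to the nearest net point changes $\|Ax\|_p$ by at most $c''U/k\le c''U\lambda^{-\omega}$. For small $c''$, half of the lower bound therefore holds everywhere. This proves Theorem~\ref{thm:largeD}.\qed

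\section{Dimension Lower Bounds}

In the last two sections, $A\in\R^{m\times n}$ is any $(k,D)$-RIP-$p$ matrix with $D>1$, and $d$ is its column sparsity. We put
\[
\eps=\min\{1,D-1\},\qquad\Delta=D^p-1\le C\eps D^p,\qquad\Lambda=k/\eps,\qquad L=\frac{\log n}{\log\Lambda}.
\]

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{itemize}
\item[(a)] Fix $D_0\ge1$. If $D\le D_0k^\rho$ and $n\ge k^{\bar p}/\eps^2$, then $m=\Omega\big(k^pL/(\eps^2D^\gamma)\big)$.
\item[(b)] For fixed $D$ and all $n\ge k$, we have $m=\Omega(\min\{n,\,k^{2-p}n^{p-1},\,k^p\})$.
\end{itemize}
\end{theorem}

The \emph{mass} of a set of entries is the sum of the $p$-th powers of their absolute values. Each column of $A$ has mass between $1$ and $D^p$.

\begin{definition}
Given $\beta>0$, call an entry \emph{large} if its mass exceeds $\beta$, and \emph{small} otherwise. The matrix $A$ is \emph{$\beta$-flat} if there is a set $J$ of at least $\max\{k,n/2\}$ columns whose large entries have total mass at most $|J|/2$.
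\end{definition}

\subsection{Nearly Disjoint Images}

Put $\kappa=|2^{p-1}-2|$, which is positive because $p\ne2$. Put $C_1=3^p/\kappa$. We say that a vector $v$ \emph{dominates} $w$ if $v_iw_i\ge w_i^2$ for all $i$.

\begin{lemma}\label{lem:overlap}
\leavevmode
\begin{itemize}
\item[(i)] Let $2\le t\le k$. If $t$ distinct columns of $A$, each possibly multiplied by $-1$, dominate $w$, then $\|w\|_p^p\le C_1\Delta t^{1-p}$.
\item[(ii)] Take any $k$ columns of $A$, and delete from each row of this submatrix one entry of largest absolute value. The remaining entries have mass at most $2\Delta k/\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
Define $H(u,v)=\sgn(p-2)\big(\frac12|u+v|^p+\frac12|u-v|^p-|u|^p-|v|^p\big)$. This function is symmetric, and even in each variable. For $u\ge v\ge0$ it is non-decreasing in $u$, because $u^{p-1}$ is convex for $p>2$ and concave for $p<2$. Since $H(v,v)=\kappa v^p$,
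\begin{equation}\label{eq:clarkson}
H(u,v)\ge\kappa\min\{|u|,|v|\}^p\qquad\text{for all real }u,v.
\end{equation}

(i) Split the signed columns into two groups of size at least $t/3$, with sums $y$ and $y'$. Then $|y_i|,|y'_i|\ge t|w_i|/3$ for all $i$. The three numbers $\|y+y'\|_p^p$, $\|y-y'\|_p^p$ and $\|y\|_p^p+\|y'\|_p^p$ lie in $[t,D^pt]$. Hence
\[
\kappa(t/3)^p\|w\|_p^p\le\sum_iH(y_i,y_i')\le\Delta t.
\]

(ii) Let $z_1,\dots,z_k$ be one row of the submatrix, with $|z_1|$ largest. Let $\sigma$ be a uniform sign vector, and put $S_l=\sum_{j\le l}\sigma_jz_j$. Conditioning on all signs but $\sigma_1$ shows that $\Pr[|S_l|\ge|z_1|]\ge1/2$ for $l\ge1$. By telescoping and \eqref{eq:clarkson},
\[
\sgn(p-2)\Big(\E|S_k|^p-\sum_j|z_j|^p\Big)=\sum_{l=2}^k\E H(S_{l-1},z_l)\ge\frac\kappa2\sum_{l=2}^k|z_l|^p.
\]
Sum this over the rows. The left side becomes at most $\Delta k$, since $\E\|A\sigma\|_p^p$ and the mass of the submatrix both lie in $[k,D^pk]$.
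\end{proof}

\subsection{Matrices with Few Rows Are Flat}

The first lemma is used when $n$ is small, and the second when $n$ is large.

\begin{lemma}\label{lem:rows}
Let $2\le r\le k$ be an integer. If $m\le cn/(D^pr^{\bar p-p})$ for a small enough $c$, then $A$ is $C_1\Delta r^{1-p}$-flat.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:overlap}(i) with $w$ supported on one row. For $2\le t\le k$, it shows that the $t$-th largest entry of any row has mass at most $C_1\Delta t^{1-p}$. So each row has fewer than $r$ large entries, and their mass is at most
\[
D^p+C_1\Delta\sum_{t=2}^rt^{1-p}\le CD^pr^{\bar p-p}.
\]
The total over all rows is at most $n/2$. Take $J=[n]$.
\end{proof}

\begin{lemma}\label{lem:cols}
Define $\tau>0$ by $\tau^p=3^pC_1\Delta k^{1-p}$. For every $a\ge1$ there is $B=B(a)$ with the following property. If $L\ge B$, $m\le\Lambda^aL$ and $\tau^p\le1/2$, then $A$ is $(2B\tau^p/L)$-flat.
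\end{lemma}
\begin{proof}
Choose $B\ge1$ with $2^{B-a-1}\ge176B$, and put $s=\lfloor L/B\rfloor\ge L/(2B)$. After adding zero rows if necessary, $s\le m\le2B\Lambda^as$.

Put $\nu=\tau s^{-1/p}/2$. Let $\mathcal W$ be the set of $s$-sparse vectors $w\in(\nu\mathbb Z)^m$ with $\|w\|_1\le2s\nu$. Then
\[
|\mathcal W|\le\binom ms2^s\binom{3s}s\le(44m/s)^s\le(88B\Lambda^a)^s.
\]
Since $\Lambda\ge k\ge2$, it follows that $2k|\mathcal W|\le(176B\Lambda^{a+1})^s\le\Lambda^{Bs}\le n$.

Call a column \emph{heavy} if its $s$ largest entries have mass at least $\tau^p$. In a heavy column, keep only these entries, scale them down to $\ell_p$ norm $\tau$, and round each toward zero to a multiple of $\nu$. The column dominates the resulting vector $w$. Moreover,
\[
\|w\|_1\le s^{1-1/p}\tau=2s\nu,\qquad\|w\|_p\ge\tau-\nu s^{1/p}=\tau/2.
\]
Thus $w\in\mathcal W$ and $\|w\|_p^p>C_1\Delta k^{1-p}$. By Lemma~\ref{lem:overlap}(i), fewer than $k$ columns give the same $w$. So there are at most $k|\mathcal W|\le n/2$ heavy columns.

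Let $J$ consist of the other columns, so that $|J|\ge n/2\ge k$. In each of them, the $s$ largest entries have total mass less than $\tau^p\le1/2$. Every other entry has mass at most $\tau^p/s\le2B\tau^p/L$.
\end{proof}

\subsection{Flat Matrices Have Many Rows}

Part (ii) of the next lemma is the random-sign argument of~\cite{AGR}, carried out for a general $\beta$.

\begin{lemma}\label{lem:flat}
If $A$ is $\beta$-flat, then
\[
\text{\rm(i)}\ \ d\ge\frac1{2\beta},\qquad
\text{\rm(ii)}\ \ m\ge\frac{ck}{\beta D^{\gamma-p}},\qquad
\text{\rm(iii)}\ \ m\ge\frac{ck}{\eps\beta D^{\gamma-p}}\ \text{ if }n\ge k/\eps.
\]
\end{lemma}
\begin{proof}
(i) In some column of $J$, the small entries have mass at least $1/2$.

(ii) Choose $k$ columns of $J$ whose large entries have mass at most $k/2$. In this submatrix, let $V_i$ be the sum of the squares in row $i$, and let $W_i$ be the part that comes from small entries. Let $\sigma$ be a uniform sign vector on these columns.

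If $p>2$, Jensen's inequality gives $\sum_iV_i^{p/2}\le\E\|A\sigma\|_p^p\le D^pk$. The small entries have mass at least $k/2$, so by H\"older's inequality
\[
k/2\le\beta^{1-2/p}\sum_iV_i\le(\beta m)^{1-2/p}D^2k^{2/p}.
\]
If $p<2$, then $k\le\E\|A\sigma\|_p^p\le\sum_iV_i^{p/2}\le k/2+\sum_iW_i^{p/2}$. Also $\sum_iW_i\le\beta^{2/p-1}D^pk$. Hence
\[
k/2\le m^{1-p/2}\Big(\sum_iW_i\Big)^{p/2}\le(\beta m)^{1-p/2}D^{p^2/2}k^{p/2}.
\]
Both inequalities rearrange to (ii), since $\gamma-p$ equals $2p/(p-2)$ and $p^2/(2-p)$, respectively.

(iii) If $\Delta>\kappa/16$, then $\eps\ge c$ and (ii) suffices. So let $\Delta\le\kappa/16$, which implies $\Delta\le C\eps$. Put $N=|J|$ and $r=\lceil32\Delta N/(\kappa k)\rceil$. Since $N\ge k/(2\eps)$, we have $r\le C\eps N/k$.

In each row, rank the entries in the columns of $J$ by decreasing absolute value, breaking ties in a fixed way. Let $M$ be the total mass of the entries of rank greater than $r$. Choose a uniformly random $k$-set $S\subseteq J$. An entry of rank greater than $r$ has its column in $S$ with probability $k/N$. Given this, $S$ also contains the column of an earlier entry of the same row with probability at least
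\[
1-(1-r/N)^{k-1}\ge1-e^{-16\Delta/\kappa}\ge8\Delta/\kappa.
\]
Averaging Lemma~\ref{lem:overlap}(ii) over $S$ gives $M\cdot\frac kN\cdot\frac{8\Delta}\kappa\le\frac{2\Delta k}\kappa$, that is, $M\le N/4$.

So the small entries of rank at most $r$ have mass at least $N-N/2-N/4$. There are at most $mr$ of them. Therefore $mr\beta\ge N/4$, and $m\ge ck/(\eps\beta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The columns of $A$ have norm at most $D$ and pairwise distances at least $1$. Comparing volumes shows that
\begin{equation}\label{eq:volume}
\text{a subspace of dimension $t$ contains at most $(2D+1)^t$ columns of $A$.}
\end{equation}

(a) Suppose first that $\tau^p>1/2$. We have $\tau^p\le C\eps k^{p\rho-p+1}$ and $p\rho<p-1$, so $k$, $1/\eps$ and $D$ are all bounded. The claim is then $m=\Omega(\log n)$, which follows from \eqref{eq:volume}.

Now let $\tau^p\le1/2$, and suppose that $m\le c_0k^pL/(\eps^2D^\gamma)$ for a small $c_0\le1$. Then $m\le\Lambda^{\bar p}L$. Put $B=B(\bar p)$. If $L\ge B$, Lemma~\ref{lem:cols} applies. If $L<B$, then $\gamma>p$ and $n\ge k^{\bar p}/\eps^2$ give $m\le c_0Bn/(D^pk^{\bar p-p})$, so Lemma~\ref{lem:rows} applies with $r=k$. In both cases, $A$ is $\beta$-flat for some
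\[
\beta\le C\eps D^pk^{1-p}/L,
\]
where $C$ does not depend on $c_0$. Lemma~\ref{lem:flat}(iii) gives $m\ge ck^pL/(\eps^2D^\gamma)$, a contradiction when $c_0<c$.

(b) For each integer $2\le r\le k$, Lemmas~\ref{lem:rows} and~\ref{lem:flat}(ii) give
\[
m\ge c\min\{nr^{p-\bar p},\ kr^{p-1}\}.
\]
This also holds for $r=1$, because $m\ge k$. If $p>2$, take $r=k$. If $p<2$, take $r=\min\{k,\lfloor n/k\rfloor\}$. Then $nr^{p-2}\ge kr^{p-1}$, and so $m\ge ck\min\{k,n/k\}^{p-1}$.\qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dist}}

A matrix that satisfies \eqref{eq:rip} with $\eps/3$ in place of $\eps$ is $(k,1+\eps)$-RIP-$p$ after rescaling.

In Theorem~\ref{thm:main}, $\eps$ is a constant, so $\log(k/\eps)=\Theta(\log k)$. The upper bound $n$ comes from the identity matrix. The bound $O(k^p\log n/\log k)$ comes from Theorems~\ref{thm:big} and~\ref{thm:small}(a). The middle term is at least $n$ if $p>2$, and is given by Theorem~\ref{thm:small}(b) if $p<2$. For the lower bound, use Theorem~\ref{thm:lower}(a) with $D_0=D$ when $n\ge k^{\bar p}/\eps^2$. For smaller $n$ we have $\log n/\log k=O(1)$, and Theorem~\ref{thm:lower}(b) suffices.

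Both lower bounds of Theorem~\ref{thm:dist} are cases of Theorem~\ref{thm:lower}(a) with $D_0=2$. Under the hypotheses of part (a), $\log(k/\eps)\le Ck^\alpha$ and $\log(k/\eps)\le\log n$. So Theorems~\ref{thm:big} and~\ref{thm:small}(a) allow $q=O(k/\eps)$ and $d=O(k^{p-1}L/\eps)$, which gives the upper bound. The upper bound of part (b) is Theorem~\ref{thm:largeD}.\qed

\section{Column Sparsity Lower Bound}

Finally, we show that the column sparsity of our binary constructions cannot be reduced. Part (a) matches the construction for Theorem~\ref{thm:dist}(a), and part (b) matches those for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sparse}
\leavevmode
\begin{itemize}
\item[(a)] Fix $a\ge1$ and $D_0>1$. If $D\le D_0$, $n\ge\Lambda^{B(a)}$ and $m\le\Lambda^aL$, then $d=\Omega(k^{p-1}L/\eps)$.
\item[(b)] Fix $D>1$ and $C_*\ge1$, and write $m^*=m_p(n,k,D)$. Suppose that $m\le C_*m^*$. If $p>2$, suppose also that $m\le cn$ for a small enough $c=c(p,D)$. Then $d=\Omega(m^*/k)$.
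\end{itemize}
\end{theorem}
\begin{proof}
(a) If $\tau^p\le1/2$, combine Lemmas~\ref{lem:cols} and~\ref{lem:flat}(i). Otherwise $k$ and $1/\eps$ are bounded, so $m\le C\log n$. Applying \eqref{eq:volume} to the coordinate subspaces of dimension $d$ gives
\[
n\le\binom md(2D+1)^d\le\Big(\frac{C\log n}d\Big)^d.
\]
Thus $y=d/\log n$ satisfies $y\log(C/y)\ge1$. This forces $y\ge c$, as required.

(b) By Theorem~\ref{thm:main}, $m^*=O(k^pL)$, so $m\le\Lambda^aL$ for some constant $a$. If $L\ge B(a)$, apply part (a). Otherwise $m^*=O(k^p)$. For $p>2$, Lemma~\ref{lem:rows} with $r=k$ and Lemma~\ref{lem:flat}(i) give $d\ge ck^{p-1}$.

For $p<2$, put $R=\min\{k,n/k\}$. Then $m^*=O(kR^{p-1})$, and so $m=O(nR^{p-2})$. Let $r=\lfloor c'R\rfloor$ for a small constant $c'$. If $r\ge2$, Lemmas~\ref{lem:rows} and~\ref{lem:flat}(i) give $d\ge cR^{p-1}$. If $r<2$, then $R$ is bounded and $d\ge1$ is enough.
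\end{proof}

\end{document}
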